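\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ud}{\,\mathrm{d}}

\title{The Optimal One-Round Approximation of\\ Maximum-Weight Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nodes of a weighted graph of maximum degree $\Delta$ must select an independent set after broadcasting a single message to their neighbors. Boppana, Halld\'orsson, and Rawitz showed that the best approximation ratio for unit weights is $(\Delta+1)/2$. For general weights they achieved about $0.529\,\Delta$, and the optimal constant was left between $1/2$ and $0.529$. We determine it. The optimal ratio is $(1/\rho+o(1))\Delta$ for an explicit constant $\rho\approx1.931$, that is, about $0.518\,\Delta$. We first prove that no one-round algorithm does better, even on bipartite graphs and with messages of unbounded length. Weights therefore make the problem strictly harder. We then match this bound with an algorithm that gives the heavier endpoint of each edge an additive head start in a random race. It uses no global information about the graph.
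\end{abstract}

\section{Introduction}

We study the most local way of resolving conflicts in a graph. Each node has a weight, sends one message to its neighbors, and then decides whether to join the solution. Adjacent nodes may never both join. The classic algorithm of this kind draws a random label for every node and selects the nodes whose label is smaller than those of all their neighbors. It selects a node of degree $d$ with probability $1/(d+1)$. This gives the standard proof of the Caro--Wei bound \cite{Caro,Wei,AS}, and it is the basic step of parallel algorithms for maximal independent set \cite{ABI,Luby}.

Boppana, Halld\'orsson, and Rawitz \cite{BHR} analyzed this rule as an approximation algorithm. With unit weights and maximum degree $\Delta$, its ratio is $(\Delta+1)/2$, and no one-round algorithm is better. With general weights, its ratio degrades to $\Delta+1$. They recovered most of the loss by biasing the labels, so that each node wins with probability proportional to its weight within its closed neighborhood. The resulting ratio is asymptotically $(2^{2/3}/3)(\Delta+1)\approx0.529(\Delta+1)$.

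These bounds leave three possibilities. Weights might cost nothing, the proportional rule might be optimal, or the truth might lie strictly in between. We answer the following question:

\begin{center}
\emph{How well can a maximum-weight independent set be approximated\\ in a single round of communication?}
\end{center}

\subsection{Our Results}

We show that the third possibility holds. The optimal ratio is $(1/\rho+o(1))\Delta$ as $\Delta\to\infty$, where $\rho\approx1.931$ is defined in Section~\ref{sec:prelim} and $1/\rho\approx0.518$.

\paragraph{The lower bound (Section~\ref{sec:lower}).}
Our hard instances are bipartite graphs with many weight levels. Some edges join nodes of equal weight, and on these edges one round is not enough to tell the two sides apart. The remaining edges join consecutive levels. We show that every algorithm induces a contest on each edge, and that the best contest between two levels corresponds to a partition of the positive quadrant into two regions. The best partition can then be read off pointwise. Its boundary is a line of slope one that misses the origin.

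\paragraph{The Head Start algorithm (Section~\ref{sec:upper}).}
This line suggests that the advantage of a heavier node should be additive, whereas the proportional rule makes it multiplicative. In our algorithm every node draws a uniform label. On each edge, the heavier endpoint receives a head start that depends on the ratio of the two weights and on the two degrees. A node joins if it wins on all of its edges. The head start is capped, so the contests need not agree with any ordering of the nodes. We prove that this algorithm attains the lower bound.

\paragraph{Further consequences (Section~\ref{sec:open}).}
A variant of the algorithm achieves the same ratio in one pass over a stream of edges, storing a constant number of values per node.

\subsection{Related Work}

The closest work is \cite{BHR}, whose model and benchmark we adopt. The expected weight obtained by their proportional rule equals a lower bound on the weighted independence number due to Sakai, Togasaki, and Yamazaki \cite{STY}. Halld\'orsson and Konrad \cite{HK} studied one-round algorithms for unweighted independent sets in restricted graph classes. With more rounds, Bar-Yehuda et al.\ \cite{BCGS} obtained a $\Delta$-approximation for the weighted problem, and Kawarabayashi et al.\ \cite{KKSS} obtained faster algorithms with ratio $(1+\varepsilon)\Delta$.

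Several of our tools are known. Passing from the view of a node to the view of an edge, by quantifying over the unseen neighbors, is the basic step of locality lower bounds going back to Linial \cite{Linial} and Naor \cite{Naor}. We also use the Tomi\'c--Weyl majorization inequality \cite{MOA}, whose short proof we include. To verify two one-variable inequalities, we use concavity to limit the number of sign changes of a function. Caragiannis, Gkatzelis, and Homrighausen \cite{CGH} use such an argument to analyze random tie-breaking with attenuation.

\section{Preliminaries}\label{sec:prelim}

An instance is a finite simple graph in which node $v$ has weight $w_v>0$ and degree $d_v$. We write $w(S)=\sum_{v\in S}w_v$, and $\OPT$ denotes the maximum weight of an independent set.

Nodes are anonymous and run the same algorithm. Node $v$ knows $w_v$ and $d_v$, and it has a private random string $\omega_v$, which we identify with a uniform point of $[0,1]$. It broadcasts one message, receives the multiset of its neighbors' messages, and decides whether to join. Its decision is thus a measurable function of $(w_v,d_v,\omega_v)$ and of the multiset of its neighbors' triples. On every instance, the set $I$ of joining nodes must be independent with probability one. The approximation ratio of an algorithm $\mathcal A$ is
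\[
\mathrm{ratio}(\mathcal A,\Delta)=\sup\frac{\OPT}{\E[w(I)]},
\]
where the supremum ranges over instances of maximum degree at most $\Delta$. Our lower bound allows the nodes to know $\Delta$ and the number of nodes. Our algorithm uses neither. All $o(1)$ terms tend to zero as $\Delta\to\infty$, uniformly over instances. We write $x^+=\max\{x,0\}$, and integrals without limits range over $[0,\infty)$.

We now define $\rho$. Given $c\in(0,1)$, let $s>1$ be the solution of
\begin{equation}\label{eq:s}
(s-c)(s-1)=ce^{c-1},
\end{equation}
and set
\[
\lambda=1-\frac cs,\qquad \alpha=e^{-\lambda s},\qquad \gamma=e^{1-s},\qquad q=\alpha+\frac{1-\alpha}{\lambda},\qquad \rho=q+\lambda s\gamma .
\]

\begin{lemma}\label{lem:constants}
There is $c\in[0.386,0.388]$ such that
\begin{equation}\label{eq:balance}
\frac{1-\alpha}{\lambda^2}-\frac{c\alpha}{\lambda}=\gamma s.
\end{equation}
For this $c$, we have $s\in[1.2435,1.2455]$, $\alpha\in[0.4233,0.4251]$, $\gamma\in[0.782,0.784]$, $\gamma s\in[0.974,0.975]$, $q\in[1.258,1.262]$, and $\rho\in[1.927,1.936]$.
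\end{lemma}

The proof is in Appendix~\ref{app:constants}. We fix such a $c$ for the rest of the paper. Numerically, $c\approx0.387$ and $\rho\approx1.931$. Two functions on $[0,\infty)$ will appear in both bounds:
\[
P(x)=e^{-\lambda x-(1-\lambda)(x-s)^+},\qquad Q(x)=\gamma e^{-x}.
\]
Direct integration gives
\begin{equation}\label{eq:moments}
\int P(x)\ud x=q,\qquad \int (x-s)^+P(x)\ud x=\alpha,\qquad \int xP(x)\ud x=\gamma s+\alpha .
\end{equation}
The last identity holds because $\int\min\{x,s\}P(x)\ud x$ equals the left side of \eqref{eq:balance}.

\section{Tight Approximation Bounds}

We prove the lower bound first, since it indicates what an optimal algorithm should look like.

\subsection{A Lower Bound for One-Round Algorithms}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Every one-round algorithm $\mathcal A$ has $\mathrm{ratio}(\mathcal A,\Delta)\ge(1/\rho-o(1))\Delta$, even on bipartite graphs.
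\end{theorem}

\begin{proof}
Let $k=\lfloor\lambda\Delta\rfloor$ and $j=\lfloor\Delta/s\rfloor$. For large $\Delta$ we have $0<k<j<\Delta$. Put
\[
a=\frac k\Delta,\qquad b=\frac j\Delta,\qquad r=\frac{j(\Delta-k)}{k(\Delta-j)}>1,\qquad L=\Delta^2 .
\]
For $i=0,\dots,L$, create sets $A_i$ and $B_i$ of nodes of weight $r^i$, with $|A_i|=Nr^{-i}$ and $|B_i|=(a/b)|A_i|$. Here $N$ is chosen so that all sizes are integers and at least $\Delta$. Add edges as follows.
\begin{itemize}
\item Each node of $A_i$ has $k$ neighbors in $B_i$, and each node of $B_i$ has $j$ neighbors in $A_i$.
\item For $i\ge1$, each node of $A_i$ has $\Delta-k$ neighbors in $B_{i-1}$, and each node of $B_{i-1}$ has $\Delta-j$ neighbors in $A_i$.
\end{itemize}
The edge counts agree on both sides, so these biregular graphs exist. We have $w(A_i)=N$ and $w(B_i)=(a/b)N$. The union of the sets $A_i$ is independent, so $\OPT\ge(L+1)N$.

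Call a node \emph{interior} if it and all its neighbors have degree $\Delta$. For $2\le i\le L-1$, the nodes of $A_i$ and $B_{i-1}$ are interior. The remaining six sets have total weight at most $6N$.

Let $W=\{r^0,\dots,r^L\}$. For $w,w'\in W$, say that $(w,\omega)$ \emph{can beat} $(w',\omega')$ if the following holds for some list of $\Delta-1$ weights from $W$. An interior node with weight $w$ and string $\omega$ joins with positive probability when one neighbor has weight $w'$ and string $\omega'$, and the other neighbors have the listed weights and independent uniform strings. Let
\[
\ell_{w,w'}(\omega)=\Pr_{\omega'}\big[(w,\omega)\text{ cannot beat }(w',\omega')\big].
\]
Our first lemma extracts all that we need to know about $\mathcal A$. We write $|X|$ for Lebesgue measure when $X\subseteq[0,1]$.

\begin{lemma}\label{lem:contest}
An interior node $v$ joins with probability at most $\int_0^1\exp\big(-\sum_{u\sim v}\ell_{w_v,w_u}(\omega)\big)\ud\omega$. Moreover, for all $w,w'\in W$ and all measurable $X,Y\subseteq[0,1]$,
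\begin{equation}\label{eq:contest}
\int_X\ell_{w,w'}+\int_Y\ell_{w',w}\ge|X|\,|Y| .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, the event that $v$ joins although it cannot beat some neighbor has probability zero. Given $\omega_v$, the strings of the neighbors are independent. Hence $v$ joins with conditional probability at most $\prod_{u\sim v}(1-\ell_{w_v,w_u}(\omega_v))$, which gives the first statement.

Now suppose that $(w,\omega)$ and $(w',\omega')$ can beat each other for a set of pairs $(\omega,\omega')$ of positive measure. There are finitely many lists, so two fixed lists witness this on a set of positive measure. Build a tree with two adjacent nodes of weights $w$ and $w'$. Give them disjoint sets of $\Delta-1$ further neighbors with the listed weights, and attach leaves to make these neighbors have degree $\Delta$. Add isolated nodes so that the number of nodes is the same as in our instance. Given the strings of the two central nodes, their decisions are independent. Both therefore join with positive probability, a contradiction. So for almost every $(\omega,\omega')\in X\times Y$, at least one side cannot beat the other. Integrating over $X\times Y$ gives \eqref{eq:contest}.
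\end{proof}

The next lemma bounds the combined success of two consecutive levels. Define
\[
V(a,b)=\iint\max\Big\{(1-a)e^{-ax-(1-a)y},\ \frac ab(1-b)e^{-by-(1-b)x}\Big\}\ud x\ud y .
\]

\begin{lemma}\label{lem:pair}
For $2\le i\le L-1$, we have $\E[w(I\cap(A_i\cup B_{i-1}))]\le N\cdot V(a,b)/\Delta$.
\end{lemma}

\begin{proof}
Let $w=r^i$ and $w'=r^{i-1}$, and put
\[
H_A=k\,\ell_{w,w}+(\Delta-k)\,\ell_{w,w'},\qquad H_B=j\,\ell_{w',w'}+(\Delta-j)\,\ell_{w',w}.
\]
For $x\in[0,\Delta]$, let $X_x$ be nested sets of measure $x/\Delta$ on which $H_A$ takes its smallest values. Let $H_A^*$ be the non-decreasing rearrangement of $H_A$, rescaled to $[0,\Delta]$, so that $\int_0^xH_A^*=\Delta\int_{X_x}H_A$. Define $Y_y$ and $H_B^*$ from $H_B$ in the same way. By Lemma~\ref{lem:contest}, it suffices to prove
\begin{equation}\label{eq:goal}
\int_0^\Delta e^{-H_A^*}+\frac ab\int_0^\Delta e^{-H_B^*}\le V(a,b).
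\end{equation}

Put $\Phi(x)=\Delta^2\int_{X_x}\ell_{w,w'}$ and $\Psi(y)=\Delta^2\int_{Y_y}\ell_{w',w}$. Inequality \eqref{eq:contest} gives $\Phi(x)+\Psi(y)\ge xy$. Applied with equal weights and $X=Y$, it also gives $\int_X\ell_{w,w}\ge|X|^2/2$, and likewise for $w'$. Therefore
\begin{equation}\label{eq:partial}
\int_0^xH_A^*\ge\frac{ax^2}2+(1-a)\Phi(x),\qquad \int_0^yH_B^*\ge\frac{by^2}2+(1-b)\Psi(y).
\end{equation}

We replace $\Phi$ and $\Psi$ by a pair of convex conjugates on $[0,\Delta]$:
\[
\tilde\Psi(y)=\max_{x\in[0,\Delta]}\{xy-\Phi(x)\}\le\Psi(y),\qquad \tilde\Phi(x)=\max_{y\in[0,\Delta]}\{xy-\tilde\Psi(y)\}\le\Phi(x).
\]
Both functions are convex and vanish at $0$. Their derivatives $\psi=\tilde\Psi'$ and $\phi=\tilde\Phi'$ exist almost everywhere and take values in $[0,\Delta]$.

Let $\tilde H(x)=ax+(1-a)\phi(x)$. By \eqref{eq:partial}, $\int_0^x(H_A^*-\tilde H)\ge0$ for every $x\in[0,\Delta]$. Convexity of the exponential gives
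\[
\int_0^\Delta\big(e^{-\tilde H}-e^{-H_A^*}\big)\ge\int_0^\Delta e^{-H_A^*}\,(H_A^*-\tilde H)\ge0 .
\]
The last inequality holds because $e^{-H_A^*}$ is non-negative and non-increasing, and is thus a mixture of indicators of initial intervals. The same argument applies to $H_B^*$. We obtain
\begin{align*}
\int_0^\Delta e^{-H_A^*}&\le\int_0^\Delta e^{-ax-(1-a)\phi(x)}\ud x=\iint_{x\le\Delta,\ y>\phi(x)}(1-a)e^{-ax-(1-a)y}\ud x\ud y,\\
\int_0^\Delta e^{-H_B^*}&\le\int_0^\Delta e^{-by-(1-b)\psi(y)}\ud y=\iint_{y\le\Delta,\ x>\psi(y)}(1-b)e^{-by-(1-b)x}\ud x\ud y .
\end{align*}

It remains to check that the two regions are disjoint up to a null set. A common point lies in $[0,\Delta]^2$, and we may assume that both derivatives exist there. Then $y^*=\phi(x)$ attains the maximum defining $\tilde\Phi(x)$, so $\tilde\Psi(y)-\tilde\Psi(y^*)\ge x(y-y^*)$. If $y>y^*$, convexity of $\tilde\Psi$ implies $\psi(y)\ge x$. Hence the regions are disjoint, and \eqref{eq:goal} follows.
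\end{proof}

Summing Lemma~\ref{lem:pair} over $i$ gives
\[
\frac{\E[w(I)]}{\OPT}\le\frac{(L-2)V(a,b)/\Delta+6}{L+1}\le\frac{V(a,b)+6/\Delta}{\Delta}.
\]
As $\Delta\to\infty$, we have $(a,b)\to(\lambda,1/s)$, and dominated convergence gives $V(a,b)\to V(\lambda,1/s)$.

We finally evaluate this limit. At $(a,b)=(\lambda,1/s)$, we have $a+b-1=(1-c)/s$, and \eqref{eq:s} gives
\[
\frac{a(1-b)}{(1-a)b}=\frac{(s-c)(s-1)}{c}=e^{c-1}.
\]
The first term in the maximum, divided by the second, is therefore $\exp\big((1-c)(1-(x-y)/s)\big)$. So the first term is the larger one exactly when $x<y+s$. Integrating each term over its own region yields
\[
V(\lambda,1/s)=\int P(x)\ud x+\lambda s\int Q(y)\ud y=q+\lambda s\gamma=\rho ,
\]
which completes the proof of Theorem~\ref{thm:lower}.
\end{proof}

\subsection{The Head Start Algorithm}\label{sec:upper}

In the optimal partition above, a heavier node with rescaled label $x$ beats a lighter node with rescaled label $y$ exactly when $x<y+s$. We use this head start whenever the two weights are far apart, and we reduce it to zero as they become equal. Let
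\[
\theta=\frac{q-\gamma}{\gamma s},\qquad R(t)=1-\theta t+0.13\,t^2 .
\]
Lemma~\ref{lem:constants} gives $\theta\in[0.486,0.493]$. Hence $R$ decreases strictly on $[0,s]$, from $R(0)=1$ to $R(s)>0$. For a weight ratio $\beta\in(0,1]$, define
\[
\sigma(\beta)=\begin{cases}\text{the $t\in[0,s]$ with $R(t)=\beta$},&\text{if }\beta\ge R(s),\\ s,&\text{otherwise.}\end{cases}
\]

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{The Head Start algorithm (HS).}
\begin{enumerate}
\item Each node $v$ draws $z_v$ uniformly from $[0,1]$ and broadcasts $(w_v,d_v,z_v)$.
\item For each edge $uv$ with $w_u\ge w_v$, both endpoints compute
\[
h_{uv}=\frac{\sigma(w_v/w_u)}{\max\{d_u,d_v\}+3}.
\]
Node $u$ wins the edge if $z_u<z_v+h_{uv}$. Node $v$ wins it if $z_u>z_v+h_{uv}$.
\item A node joins if it wins all of its edges.
\end{enumerate}}}
\end{center}

Since $\sigma(1)=0$, the rule is symmetric when the weights are equal. Every edge has at most one winner, so the output is always independent.

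\begin{theorem}\label{thm:upper}
The Head Start algorithm has $\mathrm{ratio}(\mathrm{HS},\Delta)\le(1/\rho+o(1))\Delta$.
\end{theorem}

The proof bounds the selection probability of each node by an expression that is linear in its edges, and then checks one inequality per edge. The edge inequalities rest on the following key lemma. Let
\[
K(t)=\int(x-t)^+P(x)\ud x-\alpha .
\]

\begin{lemma}\label{lem:key}
For every $\beta\in(0,1]$, the value $t=\sigma(\beta)$ satisfies
\begin{align}
\beta\gamma(s-t)&\ge K(t),\label{eq:forward}\\
\gamma(1+s-e^{-t})&\ge\beta(\gamma s+tq).\label{eq:reverse}
\end{align}
\end{lemma}

\begin{proof}
We use a simple sign-change argument.

\begin{claim}\label{claim:sign}
Let $f$ be twice continuously differentiable on $[0,s]$. Suppose that $f(0)=f'(0)=0$, $f''(0)>0$, $f''$ is concave, and $f(s)\ge0$. Then $f\ge0$ on $[0,s]$.
\end{claim}

\begin{proof}
The set on which $f''\ge0$ is an interval $[0,z]$, and $f\ge0$ on this interval. On $[z,s]$, the function $f$ is concave and non-negative at both ends.
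\end{proof}

By \eqref{eq:moments}, we have $K(0)=\gamma s$, $K'(0)=-q$, and $K(s)=0$. Also, $K''(t)=e^{-\lambda t}$ on $[0,s]$. Define
\[
f(t)=\gamma(s-t)R(t)-K(t),\qquad g(t)=\gamma(1+s-e^{-t})-R(t)(\gamma s+tq).
\]
Both functions vanish at $0$. So do their first derivatives, because $\theta\gamma s=q-\gamma$. Their second derivatives
\[
f''(t)=\gamma(2\theta+0.26s-0.78t)-e^{-\lambda t},\qquad g''(t)=2\theta q-0.26\gamma s-0.78qt-\gamma e^{-t}
\]
are concave. Lemma~\ref{lem:constants} gives
\begin{align*}
f''(0)&\ge0.782\,(0.972+0.323)-1>0,\\
g''(0)&\ge0.972\cdot1.258-0.26\cdot0.975-0.784>0 .
\end{align*}
At the right endpoint, $f(s)=0$. Moreover, $R(s)\le1-0.486\cdot1.2435+0.13\cdot1.2455^2<0.598$ and $e^{-s}<0.289$, so
\[
g(s)\ge0.782\,(2.2435-0.289)-0.598\cdot1.2455\,(0.784+1.262)>1.528-1.524>0 .
\]
By Claim~\ref{claim:sign}, $f$ and $g$ are non-negative on $[0,s]$. This proves the lemma when $\beta=R(t)$. If $\beta<R(s)$, then $t=s$. In that case both sides of \eqref{eq:forward} are zero, and \eqref{eq:reverse} follows from $g(s)\ge0$.
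\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an instance of maximum degree at most $\Delta$ and a maximum-weight independent set $O$. Let $p_v$ be the probability that $v$ joins. Put $M=\Delta+3$ and, for each edge $uv$, let
\[
\tau_{uv}=\frac{M}{\max\{d_u,d_v\}+3}.
\]
Then $\tau_{uv}\ge1$, and
\begin{equation}\label{eq:tau}
\sum_{u\sim v}\tau_{uv}\le M\qquad\text{for every node }v.
\end{equation}
Write $t_{uv}\in[0,s]$ for the value of $\sigma$ used on the edge $uv$, and define
\[
\phi_{vu}(x)=\begin{cases}(x-\tau_{uv}t_{uv})^+,&\text{if }w_v\ge w_u,\\ x+\tau_{uv}t_{uv},&\text{if }w_v<w_u,\end{cases}
\qquad D_v(x)=\frac1M\sum_{u\sim v}\phi_{vu}(x).
\]
Given $z_v=x/M$, node $v$ loses to neighbor $u$ with probability at most $\phi_{vu}(x)/M$, independently over its neighbors.

Let $S_v=P$ if $v\in O$, and let $S_v=Q$ otherwise. Convexity of the exponential gives $e^{-D_v}\ge S_v(1-\ln S_v-D_v)$ pointwise. Hence
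\begin{equation}\label{eq:tangent}
\int e^{-D_v}\ \ge\ T_v:=\int S_v\,(1-\ln S_v)-\frac1M\sum_{u\sim v}\int S_v\,\phi_{vu}.
\end{equation}
Using \eqref{eq:moments}, we compute
\begin{equation}\label{eq:entropy}
\int P(1-\ln P)=q+\lambda(\gamma s+\alpha)+(1-\lambda)\alpha=\rho+\alpha,\qquad \int Q(1-\ln Q)=\gamma(1+s).
\end{equation}
In particular, $T_v<3$. The theorem follows from the next two lemmas. The first compares $p_v$ with $T_v$.

\begin{lemma}\label{lem:prob}
There is $\varepsilon=o(1)$, depending only on $\Delta$, such that $Mp_v\ge(1-\varepsilon)T_v$ for every node $v$.
\end{lemma}

\begin{proof}
Write $d=d_v$, and suppose first that $d+3\le M/30$. If $z_v\le1/(d+3)$, then $v$ loses each edge with probability at most $2.25/(d+3)$, because $s<1.25$. Using $1-z\ge e^{-z/(1-z)}$, we get
\[
p_v\ge\frac1{d+3}\Big(1-\frac{2.25}{d+3}\Big)^d\ge\frac{e^{-2.25}}{d+3}>\frac1{10(d+3)}\ge\frac3M .
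\]
This suffices, since $T_v<3$.

Now suppose that $d+3>M/30$. Then $\tau_{uv}<30$, so $\phi_{vu}(x)\le x+38$ for every neighbor $u$. For $x\le M^{1/4}$, this gives $\sum_{u\sim v}(\phi_{vu}(x)/M)^2=o(1)$. Since $1-z\ge e^{-z-z^2}$ for $0\le z\le1/2$,
\[
Mp_v\ge\int_0^{M^{1/4}}\prod_{u\sim v}\Big(1-\frac{\phi_{vu}(x)}M\Big)\ud x\ge(1-o(1))\int_0^{M^{1/4}}e^{-D_v(x)}\ud x .
\]
By \eqref{eq:tau}, $|D_v(x)-dx/M|\le s$. For large $\Delta$ we have $d/M\ge1/31$, and thus $x/31-s\le D_v(x)\le x+s$. So $\int e^{-D_v}\ge e^{-s}$, while the part of this integral beyond $M^{1/4}$ is $o(1)$. Hence $Mp_v\ge(1-o(1))\int e^{-D_v}$, and the lemma follows from \eqref{eq:tangent}.
\end{proof}

The second lemma is where the choice of head starts matters.

\begin{lemma}\label{lem:charge}
It holds that $\sum_vw_vT_v\ge\rho\cdot w(O)$.
\end{lemma}

\begin{proof}
For every node $v$ and neighbor $u$, let
\[
C_{vu}=\begin{cases}\tau_{uv}\,\alpha-\int P\phi_{vu},&\text{if }v\in O,\\[2pt] \tau_{uv}\,\gamma(1+s)-\int Q\phi_{vu},&\text{if }v\notin O.\end{cases}
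\]
By \eqref{eq:tau}, \eqref{eq:tangent}, and \eqref{eq:entropy}, the sum $\sum_{u\sim v}C_{vu}$ is at most $M(T_v-\rho)$ if $v\in O$, and at most $MT_v$ otherwise. It therefore suffices to show that $w_uC_{uv}+w_vC_{vu}\ge0$ for every edge $uv$.

Scale the weights so that $w_u=1$ and $w_v=\beta\le1$, and write $t=\sigma(\beta)$ and $\tau=\tau_{uv}$. Then $\phi_{uv}(x)=(x-\tau t)^+$ and $\phi_{vu}(x)=x+\tau t$. This also holds for $\beta=1$, where $t=0$. Since $\tau\ge1$ and $0\le t\le s$, we have the following bounds:
\begin{align*}
u\in O:&\quad C_{uv}=\tau\alpha-\alpha-K(\tau t)\ge-K(t),\\
u\notin O:&\quad C_{uv}=\tau\gamma(1+s)-\gamma e^{-\tau t}\ge\tau\gamma(1+s)-\gamma e^{-t}\ge0,\\
v\in O:&\quad C_{vu}=\tau\alpha-(\gamma s+\alpha)-\tau tq\ge-\gamma s-\tau tq,\\
v\notin O:&\quad C_{vu}=\gamma\big(\tau(1+s-t)-1\big)\ge\gamma(s-t)\ge0 .
\end{align*}
The first line uses that $K$ is decreasing. Since $O$ is independent, there are three cases.

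If neither endpoint is in $O$, both terms are non-negative. If $u\in O$, then \eqref{eq:forward} gives
\[
C_{uv}+\beta C_{vu}\ge\beta\gamma(s-t)-K(t)\ge0 .
\]
If $v\in O$, then
\[
C_{uv}+\beta C_{vu}\ge\tau\big(\gamma(1+s)-\beta tq\big)-\big(\gamma e^{-t}+\beta\gamma s\big).
\]
By \eqref{eq:reverse}, the first bracket is at least the second, which is positive. As $\tau\ge1$, the difference is non-negative.
\end{proof}

Lemmas~\ref{lem:prob} and~\ref{lem:charge} now give
\[
\E[w(I)]=\sum_vw_vp_v\ge\frac{1-\varepsilon}{M}\sum_vw_vT_v\ge\frac{(1-\varepsilon)\rho}{\Delta+3}\cdot\OPT ,
\]
which completes the proof of Theorem~\ref{thm:upper}.
\end{proof}

By Theorems~\ref{thm:lower} and~\ref{thm:upper}, the optimal one-round ratio divided by $\Delta$ tends to $1/\rho$. Lemma~\ref{lem:constants} places this limit in $[0.516,0.519]$, strictly between $1/2$ and $2^{2/3}/3$.

\section{Extensions and Open Problems}\label{sec:open}

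If $\Delta$ is known, the degrees need not be sent. Replacing $\max\{d_u,d_v\}$ by $\Delta$ in HS makes every $\tau_{uv}$ equal to $1$, and the proof of Theorem~\ref{thm:upper} applies unchanged. The contest on an edge then depends only on the weights and labels of its endpoints. As with the algorithms of \cite{BHR}, this gives a one-pass algorithm for edge streams. It stores a weight, a label, and one bit per node, and it eliminates the loser of each arriving edge. Its ratio is $(1/\rho+o(1))\Delta$. Theorem~\ref{thm:lower} does not apply to general streaming algorithms.

Our bounds are tight in the leading term, and the exact ratio for each fixed $\Delta$ remains open. The lower bound uses many weight levels, so it would also be interesting to determine the optimal constant when the weights lie in a bounded range. Finally, we do not know the optimal constant for two rounds, where a node can learn the weights around each of its neighbors.

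\appendix
\section{Proof of Lemma~\ref{lem:constants}}\label{app:constants}

Solving \eqref{eq:s} gives
\[
s=\frac{1+c+\sqrt{(1-c)^2+4ce^{c-1}}}{2},
\]
so all our parameters are continuous in $c$. Their values at the ends of the interval, to within $10^{-4}$, are as follows.
\begin{center}
\begin{tabular}{c|cccc|cc}
$c$&$s$&$\lambda$&$\alpha$&$\gamma$&left side of \eqref{eq:balance}&$\gamma s$\\\hline
$0.386$&$1.2436$&$0.6896$&$0.4242$&$0.7838$&$0.9734$&$0.9747$\\
$0.388$&$1.2454$&$0.6885$&$0.4243$&$0.7824$&$0.9756$&$0.9744$
\end{tabular}
\end{center}
The difference of the two sides of \eqref{eq:balance} changes sign, so the intermediate value theorem provides a solution.

For $s>1$, the left side of \eqref{eq:s} increases with $s$ and decreases with $c$, while the right side increases with $c$. Hence $s$ increases with $c$, and $s\in[1.2435,1.2455]$. The functions $e^{1-s}$ and $se^{1-s}$ decrease on this interval, which gives the bounds on $\gamma$ and $\gamma s$. Next, $\lambda=1-c/s\in[0.6879,0.6901]$ and $\lambda s=s-c\in[0.8555,0.8595]$, so $\alpha\in[0.4233,0.4251]$. The quantity $q=\alpha+(1-\alpha)/\lambda$ decreases in both $\alpha$ and $\lambda$, which gives $q\in[1.258,1.262]$. Finally, $\rho=q+\lambda s\gamma\in[1.927,1.936]$. \qed

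\end{document}
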